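\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[The group generated by a generic automorphism]{A short proof of
Solecki's theorem on the group generated by a generic automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Solecki's theorem that the closure of the powers of a
generic measure preserving transformation is isomorphic to the image, under the
exponential map, of a closed linear subspace of $L_0(\lambda,\R)$. The argument
rests on one explicit perturbation of a dyadic permutation. It assumes no
earlier theorem about generic transformations.
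\end{abstract}

\maketitle

\section{Results}\label{S:res}

Let $\mu$ be an atomless Borel probability measure on a standard Borel space.
The invertible $\mu$-preserving transformations, modulo null sets, form a Polish
group $\Aut(\mu)$ under the weak topology, in which $T_k\to T$ means that
$\mu(T_kA\triangle TA)\to 0$ for all Borel sets $A$. We write
\[
\langle T\rangle_c=\overline{\{T^n\colon n\in\Z\}},
\]
and we say that a property holds for a \emph{generic} $T$ if it holds on a
comeager subset of $\Aut(\mu)$.

Let $\T$ be the unit circle and $\lambda$ Lebesgue measure on $[0,1]$. The
classes of measurable functions on $[0,1]$ with values in $\R$ form a linear
space $L_0(\lambda,\R)$, and those with values in $\T$ form a group
$L_0(\lambda,\T)$. Both carry the topology of convergence in measure, and they
are related by the continuous homomorphism
\[
\exp\colon L_0(\lambda,\R)\to L_0(\lambda,\T),\qquad \exp(f)=e^{if}.
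\]
Our purpose is to give a new proof of the following theorem of Solecki
\cite[Theorem~1]{So1}.

\begin{theorem}\label{T:main}
For a generic $T\in\Aut(\mu)$, the topological group $\langle T\rangle_c$ is
isomorphic to the subgroup $\exp(L)$ of $L_0(\lambda,\T)$ for some closed linear
subspace $L$ of $L_0(\lambda,\R)$.
\end{theorem}

We also recover \cite[Corollary~2]{So1}. In its statement, $\T_\infty$ is the
union of the tori $\T\subset\T^2\subset\cdots$, where $\T^n$ is identified with
$\T^n\times\{1\}$, equipped with the direct limit topology.

\begin{corollary}\label{C:main}
For a generic $T\in\Aut(\mu)$,
\begin{enumerate}
\item[(i)] some closed linear subspace of $L_0(\lambda,\R)$ maps onto
$\langle T\rangle_c$ by a continuous homomorphism;
\item[(ii)] some continuous injective homomorphism
$\T_\infty\to\langle T\rangle_c$ has dense image.
\end{enumerate}
\end{corollary}

Theorem~\ref{T:main} contains King's theorem \cite{Ki} that a generic
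transformation has roots of all orders, and the theorem of de la Rue and de Sam
Lazaro \cite{RS} that it embeds in a flow. The proof in \cite{So1} starts from
the results of these two papers. It combines them with the description of generic
centralizers from \cite{ACS} by means of a Kuratowski--Ulam type lemma, which can
also be obtained by the methods of Melleray and Tsankov \cite{MT}. It ends with
generic weak mixing, the spectral theorem, and Mackey's cocycle theorem. Part (ii)
of the corollary needs, in addition, a result of Ageev \cite{Ag}. Solecki
\cite{So2} later showed that $L$ is generically a proper subspace.

The work closest to ours is that of Carroy and Melleray \cite[Section~6]{CM}.
They reprove the generic existence of square roots and flows from two
ingredients. One is a property of $\Aut(\mu)$ taken from \cite{MT}, which they
call (MM). The other is a construction, based on King's weaving procedure, that
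halves the displacement $\mu(TI\triangle I)$ of dyadic intervals $I$.
Identity \eqref{E:half} below is a halving identity of the same kind, and we
claim no priority for it or for its use in producing flows. (Only part of
\cite{CM} was available to us.)

The shortcut taken here is formula \eqref{E:pert}. It turns a square root with
halved displacement into an exact \emph{power} of a nearby transformation.
Approximate halving can therefore be treated as an open dense condition on the
powers of $T$ alone, and one application of Baire's theorem deals with all
elements of $\langle T\rangle_c$ at once. We need neither (MM), nor centralizers,
nor any transfer of category from one space to another. Apart from the basic
properties of the weak topology, the only result quoted in the proof of
Theorem~\ref{T:main} is Herglotz's theorem.

The remaining ideas are familiar. Making a transformation that commutes with $T$
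into an approximate power of a perturbation of $T$ is in the spirit of \cite{MT}.
Approximate roots are made exact by the iteration from Banach's open mapping
theorem, and building a one-parameter group from successive square roots is
classical. The passage to $L_0(\lambda,\T)$ by spectral theory, and the derivation
of Corollary~\ref{C:main}(ii) from density of torsion, follow \cite{So1}.

\section{Proofs}

By the isomorphism theorem for measures, we may take $\mu$ to be Lebesgue measure
on $[0,1)$. List the dyadic intervals $[a2^{-m},(a+1)2^{-m})\subseteq[0,1)$ as
$I_1,I_2,\dots$, and put
\[
\rho(T)=\sum_{j\geq 1}2^{-j}\mu(TI_j\triangle I_j).
\]
Then $\rho(T^{-1})=\rho(T)\leq 1$ and $\rho(ST)\leq\rho(S)+\rho(T)$. We use two
standard facts about the weak topology; see \cite{Ha2} or
\cite[Sections~1 and~2]{Ke}.

First, the metric $d(S,T)=\rho(S^{-1}T)$ induces the topology, and the metric
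$d(S,T)+d(S^{-1},T^{-1})$ is complete. The two summands are equal when $S$ and $T$
commute, so $d$ is complete on each group $\langle T\rangle_c$.

Second, dyadic permutations are dense in $\Aut(\mu)$. Here a \emph{dyadic
permutation} is a transformation that, for some $m$, and hence for all larger $m$,
permutes the dyadic intervals of length $2^{-m}$ by translations.

\begin{lemma}\label{L:approx}
A generic $T\in\Aut(\mu)$ has the following property. For all
$g\in\langle T\rangle_c$ and $\epsilon>0$, there is $h\in\langle T\rangle_c$ with
\[
\rho(h^{-2}g)<\epsilon\quad\text{and}\quad\rho(h)<\tfrac12\rho(g)+\epsilon.
\]
\end{lemma}

\begin{proof}
Since $\rho$ is continuous, it is enough to treat $g=T^n$ with $n\in\Z$, and
rational $\epsilon>0$. By Baire's theorem, it then suffices to show, for fixed $n$
and $\epsilon$, that the open set
\[
U=\bigcup_{k\in\Z}\bigl\{T\colon \rho(T^{n-2k})<\epsilon\ \text{ and }\
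\rho(T^k)<\tfrac12\rho(T^n)+\epsilon\bigr\}
\]
is dense. We show that every dyadic permutation $P$ lies in its closure.

Take $m$ so large that $P$ permutes the dyadic intervals of length $2^{-m}$ by
translations, and that the weights $2^{-j}$ of the intervals $I_j$ shorter than
$2^{-m}$ add up to less than $\epsilon$. Denote the point $(a+s)2^{-m}$ by
$(a,s)$, where $a\in\{0,\dots,2^m-1\}$ and $s\in[0,1)$. Then $P(a,s)=(\pi a,s)$
for a permutation $\pi$. Consider the suspension flow over $\pi^n$,
\[
F_t(a,s)=\bigl(\pi^{n\lfloor s+t\rfloor}a,\ s+t-\lfloor s+t\rfloor\bigr),
\qquad t\in\R.
\]
The maps $F_t$ preserve $\mu$ and commute with $P$. They satisfy
$F_{t+t'}=F_tF_{t'}$, $F_1=P^n$, and $F_t\to\Id$ as $t\to0$.

A dyadic interval of length at least $2^{-m}$ has the form $I=B\times[0,1)$, and
$F_{1/2}I=\bigl(\pi^nB\times[0,\frac12)\bigr)\cup\bigl(B\times[\frac12,1)\bigr)$.
Hence
\begin{equation}\label{E:half}
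\mu(F_{1/2}I\triangle I)=\tfrac12\,\mu(P^nI\triangle I).
\end{equation}
By the choice of $m$, this gives $\rho(F_{1/2})<\frac12\rho(P^n)+\epsilon$.

Now let $k$ tend to infinity through the multiples of the order of $P$, and set
\begin{equation}\label{E:pert}
T_k=P\,F_{1/(2k)}.
\end{equation}
Then $T_k\to P$, while $T_k^k=F_{1/2}$ and $T_k^{2k}=P^n$. It follows that
\[
T_k^{n-2k}=T_k^nP^{-n}\to\Id
\quad\text{and}\quad
\rho(T_k^k)-\tfrac12\rho(T_k^n)\to\rho(F_{1/2})-\tfrac12\rho(P^n)<\epsilon.
\]
So $T_k\in U$ for large $k$.
\end{proof}

\begin{lemma}\label{L:root}
If $T$ has the property in Lemma~\ref{L:approx}, then each
$g\in\langle T\rangle_c$ has a square root $h\in\langle T\rangle_c$ with
$\rho(h)\leq\frac23\rho(g)$.
\end{lemma}

\begin{proof}
Taking $\epsilon=\rho(g)/10$, we can write $g=h_0^2g_1$ in $\langle T\rangle_c$
with $\rho(h_0)\leq\frac35\rho(g)$ and $\rho(g_1)\leq\frac1{10}\rho(g)$. (For
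$g=\Id$ this is trivial.) Do the same with $g_1$, and continue. As
$\langle T\rangle_c$ is abelian, we obtain
\[
g=(h_0\cdots h_{j-1})^2g_j,\qquad \rho(g_j)\leq10^{-j}\rho(g),\qquad
\rho(h_j)\leq\tfrac35\,10^{-j}\rho(g).
\]
By completeness, the products $h_0\cdots h_{j-1}$ converge to some
$h\in\langle T\rangle_c$. Then $h^2=g$ and
$\rho(h)\leq\frac35\cdot\frac{10}9\rho(g)=\frac23\rho(g)$.
\end{proof}

The next lemma is a form of the spectral theorem, valid for all $T$. Its proof
uses Herglotz's theorem \cite[Section~I.7]{Ka}: a positive definite function $c$
on $\Z$ with $c(0)=1$ has the form $c(n)=\int z^n\,d\sigma(z)$ for a Borel
probability measure $\sigma$ on $\T$.

\begin{lemma}\label{L:spec}
For every $T\in\Aut(\mu)$, there is a topological group isomorphism $\Phi$ from
$\langle T\rangle_c$ onto a closed subgroup of $L_0(\lambda,\T)$ such that
$\int|\Phi(g)-1|^2\,d\lambda=\rho(g)$ for all $g\in\langle T\rangle_c$.
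\end{lemma}

\begin{proof}
The function
\[
c(n)=1-\tfrac12\rho(T^n)
=\sum_{j\geq1}2^{-j}\bigl(\mu(T^nI_j\cap I_j)+1-\mu(I_j)\bigr)
\]
is positive definite, because $n\mapsto\mu(T^nI_j\cap I_j)$ is a diagonal matrix
coefficient of the unitary representation of $\Z$ on $L_2(\mu)$ given by $T$. Let
$\sigma$ be the measure given by Herglotz's theorem, and let
$u\colon[0,1]\to\T$ be a Borel function with distribution $\sigma$. Then
\[
\int|u^n-u^k|^2\,d\lambda=2-2c(k-n)=d(T^n,T^k).
\]
Thus $T^n\mapsto u^n$ is a well-defined homomorphism, and it is an isometry from
the metric $\sqrt d$ to the $L_2$ metric. These two metrics are complete and
induce the given topologies on $\langle T\rangle_c$ and $L_0(\lambda,\T)$,
respectively. So the map extends to an isometric isomorphism $\Phi$ from
$\langle T\rangle_c$ onto the closure of $\{u^n\colon n\in\Z\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
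Let $T$ have the property in Lemma~\ref{L:approx}, let $\Phi$ be as in
Lemma~\ref{L:spec}, and put $G=\Phi(\langle T\rangle_c)$. Since $G$ is a closed
subgroup of $L_0(\lambda,\T)$, the set
\[
L=\{f\in L_0(\lambda,\R)\colon e^{itf}\in G\text{ for all }t\in\R\}
\]
is a closed linear subspace, and $\exp(L)\subseteq G$. We prove the reverse
inclusion.

Let $g_0\in G$. Repeated use of Lemma~\ref{L:root} gives $g_1,g_2,\ldots\in G$
with
\[
g_{k+1}^2=g_k\quad\text{and}\quad\int|g_k-1|^2\,d\lambda\leq(2/3)^k.
\]
These integrals have a finite sum, so $g_k\to1$ almost everywhere. Write
$g_k=e^{i\theta_k}$ with $-\pi<\theta_k\leq\pi$. For almost every $x$, the numbers
$\theta_k(x)-2\theta_{k+1}(x)$ belong to $2\pi\Z$ and tend to $0$, so they vanish
for large $k$. Hence the sequence $2^k\theta_k(x)$ is eventually constant. Its
limit $f(x)$ defines an element of $L_0(\lambda,\R)$, and for each $j\geq0$ we
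have, almost everywhere,
\[
e^{if/2^j}=\lim_{k\to\infty}g_k^{2^{k-j}}=g_j.
\]
Therefore $e^{itf}\in G$ for all dyadic rationals $t$, and then for all real $t$
because $G$ is closed. So $f\in L$ and $\exp(f)=g_0$.
\end{proof}

For the corollary we need one more consequence of Lemma~\ref{L:root}.

\begin{lemma}\label{L:tors}
If $T$ has the property in Lemma~\ref{L:approx}, then the elements of finite order
are dense in $\langle T\rangle_c$.
\end{lemma}

\begin{proof}
Let $g\in\langle T\rangle_c$ and $k\geq1$. Starting from $g^{2^k}$ and applying
Lemma~\ref{L:root} $k$ times, we find $h\in\langle T\rangle_c$ with
$h^{2^k}=g^{2^k}$ and $\rho(h)\leq(2/3)^k$. Then $gh^{-1}$ has finite order and
lies within $(2/3)^k$ of $g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
Let $T$, $\Phi$, $G$, and $L$ be as in the proof of Theorem~\ref{T:main}.

(i) Take the restriction of $\Phi^{-1}\circ\exp$ to $L$.

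(ii) By Halmos's theorem \cite{Ha1}, a generic $T$ is weakly mixing, and we assume
this of our $T$. Then $G$ is not compact, since otherwise the eigenfunctions of
$T$ would span $L_2(\mu)$.

By Lemma~\ref{L:tors}, there are $f_1,f_2,\ldots\in L$ such that the elements
$e^{if_n}$ have finite order and form a dense subset of $G$. Each homomorphism
$t\mapsto e^{itf_n}$ is periodic, so
\[
M_n=\exp(\R f_1+\dots+\R f_n)
\]
is a continuous homomorphic image of $\T^n$, and hence a torus. Put $M_0=\{1\}$.
A subtorus of a torus is a direct factor, so $M_n=M_{n-1}\times C_n$, where
$C_n\cong M_n/M_{n-1}$ is either trivial or a circle. The union of the groups
$M_n$ is dense in the noncompact group $G$, so infinitely many $C_n$ are circles.
Identify these, in order, with the coordinate circles of $\T_\infty$.
Multiplication then defines an injective homomorphism from $\T_\infty$ onto
$\bigcup_nM_n$. It is continuous on each $\T^n$, and therefore on $\T_\infty$.
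Composing it with $\Phi^{-1}$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} O.~N. Ageev, \emph{The generic automorphism of a Lebesgue space
conjugate to a $G$-extension for any finite abelian group $G$}, Dokl. Math.
\textbf{62} (2000), 216--219.

\bibitem{ACS} M.~A. Akcoglu, R.~V. Chacon, T. Schwartzbauer, \emph{Commuting
transformations and mixing}, Proc. Amer. Math. Soc. \textbf{24} (1970), 637--642.

\bibitem{CM} R. Carroy, J. Melleray, \emph{Searching for the power rangers},
preprint, 2026, arXiv:2610.31548.

\bibitem{Ha1} P.~R. Halmos, \emph{In general a measure preserving transformation
is mixing}, Ann. of Math. \textbf{45} (1944), 786--792.

\bibitem{Ha2} P.~R. Halmos, \emph{Lectures on Ergodic Theory}, Mathematical
Society of Japan, 1956.

\bibitem{Ka} Y. Katznelson, \emph{An Introduction to Harmonic Analysis}, third
edition, Cambridge University Press, 2004.

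\bibitem{Ke} A.~S. Kechris, \emph{Global Aspects of Ergodic Group Actions},
Mathematical Surveys and Monographs 160, American Mathematical Society, 2010.

\bibitem{Ki} J.~L. King, \emph{The generic transformation has roots of all
orders}, Colloq. Math. \textbf{84/85} (2000), 521--547.

\bibitem{MT} J. Melleray, T. Tsankov, \emph{Generic representations of abelian
groups and extreme amenability}, Israel J. Math. \textbf{198} (2013), 129--167.

\bibitem{RS} T. de la Rue, J. de Sam Lazaro, \emph{Une transformation
g\'en\'erique peut \^etre ins\'er\'ee dans un flot}, Ann. Inst. H. Poincar\'e
Probab. Statist. \textbf{39} (2003), 121--134.

\bibitem{So1} S. Solecki, \emph{Closed subgroups generated by generic measure
automorphisms}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 1011--1017.

\bibitem{So2} S. Solecki, \emph{Generic measure preserving transformations and
the closed groups they generate}, Invent. Math. \textbf{231} (2023), 805--850.

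\end{thebibliography}

\end{document}
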